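# The internal-wave boundary layer of Klein and Liu: a counterexample and a short proof of analytic well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein and Liu derived a boundary layer system for strongly stratified Boussinesq flow. Their main theorem states that it is locally well posed for analytic functions that decay exponentially away from the wall. We show that the existence part of this theorem is false as stated, and we prove two corrected versions. Without the wall condition, the theorem holds in the original norms. With all the boundary conditions, it holds for all the original data once the exponential weight on the solution is replaced by the $L^2$ norm. Both versions follow from one product inequality and one contraction argument.

## 1. Introduction

Let $\Omega=\mathbb T^2\times(0,\infty)$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$ and coordinates $(x,\eta)$. The operators $\nabla$, $\operatorname{div}$ and $\Delta$ act in $x=(x_1,x_2)$ only. Given an outer velocity $V(t,x)$, the boundary layer system of Klein and Liu [KL] is

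$$
\begin{aligned}
&\partial_tv+(V+v)\cdot\nabla v+w\partial_\eta v+v\cdot\nabla V+\nabla p=0, &&\partial_\eta p=\theta,\\
&\partial_t\theta+(V+v)\cdot\nabla\theta+w\partial_\eta\theta+w=0, &&\operatorname{div}v+\partial_\eta w=0,
\end{aligned}\tag{1}
$$

with the far-field condition

$$(v,\theta)\to0\quad\text{as }\eta\to\infty\tag{2}$$

and the wall condition

$$w|_{\eta=0}=0.\tag{3}$$

We write $u=(v,\theta)\in\mathbb R^3$ and prescribe $u(0)=u_{\rm in}$. The equations are understood in distributions, with $w$ locally integrable. Pressures that differ by a function of $t$ are identified.

### Norms

Fix $d>0$. We use three base norms: $L^2(\Omega)$, $L^\infty(\Omega)$, and

$$\|g\|_E=\sup_{\eta\ge0}e^{d\eta}\|g(\cdot,\eta)\|_{L^2(\mathbb T^2)}.$$

For each base norm $\|\cdot\|$, and for $\tau>0$ and $s\ge0$, put

$$|g|_m=\sum_{\alpha\in\mathbb N^3,\ |\alpha|=m}\|\partial^\alpha g\|,\qquad 
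\|g\|_{\tau,s}=\sum_{m\ge0}(m+1)^s\frac{\tau^m}{m!}\,|g|_m .\tag{4}$$

A superscript indicates the base norm when necessary. A time-dependent function is *$E$-analytic* if $\|g(t)\|^E_{\sigma,0}$ is essentially bounded for some $\sigma>0$. We define *$L^2$-analytic* in the same way.

With the convention $\|u\|_E=\|v\|_E+\|\theta\|_E$, the norms of [KL] are

$$\|u\|_{X_\tau}=\|u\|^E_{\tau,r},\qquad \|u\|_{Y_\tau}=\partial_\tau\|u\|^E_{\tau,r}.$$

Their space $X_\tau$ consists of the $u$ of finite norm that satisfy

$$\int_0^\infty\operatorname{div}v\,d\eta=0.\tag{5}$$

### Previous results

Theorem 4.1 of [KL], the precise form of their Theorem 1.1, asserts the following.

> For $r\ge2$ and $u_{\rm in}\in X_{\tau_0}$, problem (1)–(3) has a unique solution in $L^\infty(0,T;X_{\tau(t)})\cap L^1(0,T;Y_{\tau(t)})$. The radius $\tau(t)\ge\tau_0/2$ decreases from $\tau_0$, and $T>0$ depends on $\tau_0$ and $\|u_{\rm in}\|_{X_{\tau_0}}$.

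Their argument solves linear problems on layers of finite depth, proves Sobolev estimates uniform in the depth, and passes to the limit by compactness. It then iterates in the analytic norms, using four binomial inequalities. I know of no other proof and no earlier correction.

Analytic well-posedness of the hydrostatic Euler equations on bounded domains, in norms of the type (4), is due to Kukavica, Temam, Vicol and Ziane [KTVZ]. For ill-posedness of the stratified hydrostatic equations at finite regularity, see [BCE].

### Results

**The statement quoted above is false, so it cannot be proved as it stands.** Theorem A disproves its existence part. Theorem B proves its uniqueness part and the analytic estimate behind it. Theorem C proves that the full problem is nevertheless well posed in analytic functions, which is the well-posedness claim of [KL, Theorem 1.1].

Call $V$ *admissible* if it is measurable and $\sup_{0\le t\le1}\|V(t)\|^{L^\infty}_{\rho,0}<\infty$ for some $\rho>\tau_0$. Any $V$ that is analytic in $x$, uniformly in time, is admissible after decreasing $\tau_0$. We assume throughout that $V$ is admissible. Constants and lifespans may depend on $d,r,\tau_0,V$. For a lifespan $T$ we set

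$$\tau(t)=\tau_0\Bigl(1-\frac t{2T}\Bigr),\qquad0\le t\le T.$$

**Theorem A (counterexample).** *The datum $v_{\rm in}=0$, $\theta_{\rm in}=e^{-d\eta}\cos x_1$ belongs to $X_\tau$ for all $\tau$ and $r$. For this datum, (1)–(3) has no solution with $u$ $E$-analytic on any interval $[0,T]$. When $V=0$, the same is true for an open dense set of data in $X_{\tau_0}$.*

**Theorem B (original norms, no wall condition).** *Let $r\ge2$ and $\|u_{\rm in}\|^E_{\tau_0,r}\le M$. There is $T=T(M)>0$ such that (1)–(2) has exactly one solution on $[0,T]$ with $u$ $E$-analytic. It satisfies*

$$\|u(t)\|_{X_{\tau(t)}}+|\dot\tau|\int_0^t\|u(t')\|_{Y_{\tau(t')}}\,dt'\le2M .\tag{6}$$

*The full problem (1)–(3) has at most one such solution. It has one on $[0,T']\subset[0,T]$ exactly when the solution above satisfies (5) there.*

**Theorem C (the full problem).** *Let $r\ge3$, let $u_{\rm in}\in X_{\tau_0}$ have norm at most $M$, and suppose that $\partial_tV$ is also admissible. There are $T=T(M)>0$ and a solution of (1)–(3) on $[0,T]$ such that*

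$$\sup_{[0,T]}N_r+\int_0^TN_{r+1}\,dt\le C(M),\qquad 
N_j(t)=\|u(t)\|^{L^2}_{\tau(t),j}+\|(w,\nabla p)(t)\|^{L^2}_{\tau(t),j-1}.$$

*It is the only solution for which $(u,w,\nabla p)$ is $L^2$-analytic. In these norms it is a Lipschitz function of $u_{\rm in}$ on the ball of radius $M$. Moreover $w$ and $\nabla p$ tend to $0$ as $\eta\to\infty$.*

Theorem C covers all the initial data of [KL], because an arbitrarily small decrease of $\tau_0$ raises $r$ to $3$. Its hypothesis on $\partial_tV$ is an additional one, since [KL] assumes only Sobolev bounds on $\partial_tV$. It is vacuous for $V=0$, the case in which [KL] carries out the analytic estimates. We use a linear law for the radius in place of their differential equation. Like [KL], we do not justify the asymptotic expansion that leads to (1).

The proofs use no approximating domains and no compactness. Lemma 2 below is a variant of the abstract Cauchy–Kovalevskaya theorem [N], proved by contraction in a single space as in [A, C]. Treating (4) as a power series in $\tau$ follows the method of majorants and the generator functions of [GN]. No result of these papers, or of [KL], is assumed.

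## 2. Reduction, and proof of Theorem A

Put

$$y=(-\nabla p,-w),\quad Du=(-\nabla\theta,\operatorname{div}v),\quad Bu=V\cdot\nabla u+(v\cdot\nabla V,0),\quad Ig=\int_\eta^\infty g\,d\eta'.$$

Then (1) gives

$$\partial_tu+v\cdot\nabla u+w\partial_\eta u+Bu=y,\qquad \partial_\eta y=Du.\tag{7}$$

Suppose that $u$ is $E$-analytic. By the second equation, $y=y_\infty(t,x)-IDu$. Test the first equation against $\varphi(t,x)\chi(\eta-n)$ and let $n\to\infty$. Every term except $y_\infty$ has an exponentially decaying factor, so $y_\infty=0$. Hence

$$\nabla p=-I\nabla\theta,\qquad w=I\operatorname{div}v.$$

For $E$-analytic $u$, problem (1)–(2) is therefore equivalent to

$$\partial_tu=-IDu-Bu-v\cdot\nabla u-(I\operatorname{div}v)\,\partial_\eta u,\tag{8}$$

and the wall condition (3) is equivalent to (5). The right side of (8) is bounded in each seminorm $|\cdot|^E_m$, so $u$ is Lipschitz in time in each of them.

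**Proof of Theorem A.** The datum satisfies (5), and $|\theta_{\rm in}|^E_m\le C(1+d)^m$. So it lies in every $X_\tau$.

Let $u$ be an $E$-analytic solution. Then $v=O(t)$ and $\theta-\theta_{\rm in}=O(t)$ in each $|\cdot|_m^E$. Equation (8) gives $v(t)=t\,I\nabla\theta_{\rm in}+O(t^2)$. Therefore, in $L^2(\mathbb T^2)$,

$$w(t)|_{\eta=0}=\int_0^\infty\operatorname{div}v(t)\,d\eta=-\frac{t}{d^2}\cos x_1+O(t^2).$$

This contradicts (3).

Now let $V=0$, and let $u$ be any $E$-analytic solution of (1)–(3). Its velocity satisfies $\partial_tv=I\nabla\theta-\operatorname{div}(v\otimes v)-\partial_\eta(wv)$. Take the divergence, integrate in $\eta$, and use (3) and (5). This gives

$$\Delta\int_0^\infty\eta\,\theta\,d\eta=\operatorname{div}\operatorname{div}\int_0^\infty v\otimes v\,d\eta,$$

which holds at $t=0$ by continuity. The data satisfying this identity form a closed set. That set has empty interior, because adding $\varepsilon e^{-d\eta}\cos x_1$ to $\theta_{\rm in}$ destroys the identity. ∎

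The same proof excludes solutions with any smaller exponential rate.

It also locates the gap in [KL]. Their Section 4.1 constructs the linear iterates in unweighted Sobolev spaces. Their Section 4.2.2 estimates the weighted norms of these iterates without showing that those norms are finite. The computation above applies equally when the transport velocity is frozen. So for our datum the first iterate already fails to lie in $L^\infty(0,T;X_{\tau(t)})$.

## 3. Two lemmas

We omit $\tau$ from the norms when it is the same throughout an inequality. Implicit constants are uniform for $\tau$ in compact subsets of $(0,\infty)$.

**Lemma 1.** *Let $\kappa=1$ for the base norm $E$, and $\kappa=2$ for the base norm $L^2$. Let $s\ge0$, and let $\partial$ be any first-order spatial derivative. Then:*

- (a) $\|\partial g\|_s\lesssim\|g\|_{s+1}$;
- (b) $\|gh\|_s\lesssim\|g\|_s\|h\|_\kappa+\|g\|_\kappa\|h\|_s$;
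- (c) $\|gh\|_s\le\|g\|_s^{L^\infty}\|h\|_s$, *and hence* $\|Bu\|_s\lesssim\|u\|_{s+1}$ *for* $\tau\le\tau_0$;
- (d) $\|Ig\|^E_s\le d^{-1}\|g\|^E_s$ *and* $\|g\|_s^{L^2}\lesssim\|g\|_s^E$.

*Proof.* Part (a) follows from $|\partial g|_m\le|g|_{m+1}$ by shifting the index. The inequalities in (d) hold for the base norms, and $I$ commutes with all derivatives.

Leibniz's rule and $\binom{\beta+\gamma}{\beta}\le\binom{|\beta|+|\gamma|}{|\beta|}$ give

$$\|gh\|_s\le\sum_{\beta,\gamma}(|\beta|+|\gamma|+1)^s\,\frac{\tau^{|\beta|}}{|\beta|!}\frac{\tau^{|\gamma|}}{|\gamma|!}\,\|\partial^\beta g\,\partial^\gamma h\|.$$

Since $|\beta|+|\gamma|+1\le(|\beta|+1)(|\gamma|+1)$, this proves (c). If we instead put the factor with fewer derivatives in $L^\infty$, we obtain

$$\|gh\|_s\le2^s\bigl(\|g\|_s\|h\|_0^{L^\infty}+\|g\|_0^{L^\infty}\|h\|_s\bigr).$$

For (b) it remains to show that $\|g\|_0^{L^\infty}\lesssim\|g\|_\kappa$. For the base norm $L^2$, this follows from $H^2(\Omega)\subset L^\infty(\Omega)$ and (a). For $E$, use Agmon's inequality in the form

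$$\|\phi\|_{L^\infty(\mathbb T^2)}\lesssim\lambda\|\phi\|_{L^2(\mathbb T^2)}+\lambda^{-1}\|\Delta\phi\|_{L^2(\mathbb T^2)},\qquad\lambda\ge1.$$

This is Cauchy–Schwarz for Fourier series, since $\sum_{k\in\mathbb Z^2}(\lambda+|k|^2/\lambda)^{-2}\lesssim1$. Taking $\lambda=m+1$ gives

$$|g|_m^{L^\infty}\lesssim(m+1)|g|^E_m+(m+1)^{-1}|g|^E_{m+2}.$$

Multiply by $\tau^m/m!$ and sum to get $\|g\|_0^{L^\infty}\lesssim\|g\|_1^E$. ∎

For the next lemma, let $\mathcal F$ be a Fréchet space with defining seminorms $|\cdot|_m$, and define $\|\cdot\|_{\tau,s}$ by the series in (4). Fix $s\geq0$ and put

$$[U]=\sup_{0\le t\le T}\|U(t)\|_{\tau(t),s}+\frac1T\int_0^T\|U(t)\|_{\tau(t),s+1}\,dt .$$

**Lemma 2.** *Let $S(t)$ be a strongly continuous semigroup on $\mathcal F$ with $|S(t)U|_m\le e^{2t}|U|_m$. Let $F:[0,1]\times\mathcal F\to\mathcal F$ be strongly measurable in $t$ and continuous in $U$, with $F(t,0)=0$. Suppose that*

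$$\|F(t,U)-F(t,\tilde U)\|_s\le K\Bigl(\|U-\tilde U\|_{s+1}+\bigl(\|U\|_{s+1}+\|\tilde U\|_{s+1}\bigr)\|U-\tilde U\|_s\Bigr)\tag{9}$$

*whenever $\|U\|_s,\|\tilde U\|_s\le R$, where $K=K(R)$ is uniform for $\tau$ in compact subsets of $(0,\tau_0]$.*

*Then for each $M$ there is $T>0$ such that, if $\|U_{\rm in}\|_{\tau_0,s}\le M$, the equation*

$$U(t)=S(t)U_{\rm in}+\int_0^tS(t-t')F(t',U(t'))\,dt'\tag{10}$$

*has a solution $U\in C([0,T];\mathcal F)$ with*

$$[U]\le12M,\qquad\int_0^T\|F(t,U)\|_{\tau(t),s}\,dt\le M.$$

*Two such solutions satisfy $[U-\tilde U]\le12\|U_{\rm in}-\tilde U_{\rm in}\|_{\tau_0,s}$. On any time interval, (10) has at most one solution that is bounded in some norm $\|\cdot\|_{\sigma,0}$.*

*Proof.* For fixed $G\in\mathcal F$ we have $\|G\|_{\tau,s+1}=\partial_\tau(\tau\|G\|_{\tau,s})$, term by term. Since $\dot\tau=-\tau_0/(2T)$,

$$\frac1T\int_{t'}^T\|G\|_{\tau(t),s+1}\,dt\le2\|G\|_{\tau(t'),s}.$$

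Take $T\le1/4$, so that $e^{2T}\le2$. By the triangle inequality and Fubini's theorem,

$$\Bigl[S(t)U_{\rm in}+\int_0^tS(t-t')G(t')\,dt'\Bigr]\le6\|U_{\rm in}\|_{\tau_0,s}+6\int_0^T\|G(t)\|_{\tau(t),s}\,dt.\tag{11}$$

If $[U],[\tilde U]\le R$, integrating (9) gives

$$\int_0^T\|F(t,U)-F(t,\tilde U)\|_{\tau(t),s}\,dt\le KT(1+2R)\,[U-\tilde U].\tag{12}$$

Choose $R=12M$, and choose $T$ with $KT(1+2R)\le1/12$. By (11) and (12), the right side of (10) maps the complete metric space $\{U\in C([0,T];\mathcal F):[U]\le R\}$ to itself with Lipschitz constant $1/2$. Its fixed point is the required solution. The remaining bounds follow from (11) and (12).

For uniqueness, take two solutions bounded in $\|\cdot\|_{\sigma,0}$, with $\sigma\le\tau_0$. They are bounded in $\|\cdot\|_{\sigma/2,s+1}$, say by $R/2$. Apply (11) and (12) with $\sigma/2$ in place of $\tau_0$, starting from any time at which the solutions agree. We get $[U-\tilde U]\le\frac12[U-\tilde U]$ on an interval whose length does not depend on the starting time. Finitely many steps give $U=\tilde U$. ∎

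## 4. Proof of Theorem B

Use the base norm $E$, and let $\mathcal F$ be the space of smooth $u$ with all $|u|_m$ finite. The right side of (8) is

$$F(t,u)=-(ID+B)u-Q(u,u),\qquad Q(u,\tilde u)=v\cdot\nabla\tilde u+(I\operatorname{div}v)\,\partial_\eta\tilde u.$$

Each factor in $Q$ costs at most one derivative. So Lemma 1, with $\kappa=1$, gives

$$\|(ID+B)u\|_r\lesssim\|u\|_{r+1},\qquad\|Q(u,\tilde u)\|_r\lesssim\|u\|_{r+1}\|\tilde u\|_2+\|u\|_2\|\tilde u\|_{r+1}.$$

Since $r\ge2$ and $Q$ is bilinear, (9) holds with $s=r$. Lemma 2, with $S(t)=\mathrm{Id}$, gives existence and uniqueness.

For fixed $G$, the definition of the $Y_\tau$ norm gives

$$\|G\|_{X_{\tau(t)}}+|\dot\tau|\int_{t'}^t\|G\|_{Y_{\tau(t'')}}\,dt''=\|G\|_{X_{\tau(t')}}.$$

Apply this to the terms of $u(t)=u_{\rm in}+\int_0^tF\,dt'$. The left side of (6) is then at most $M+\int_0^T\|F\|_{X_{\tau(t)}}\,dt\le2M$. The assertions about (1)–(3) follow because (3) is equivalent to (5). ∎

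## 5. Proof of Theorem C

From now on the base norm is $L^2$. Without a weight, the formula $w=-\int_0^\eta\operatorname{div}v$ no longer bounds $w$. We therefore build the wall condition into the linear wave group, and we recover $w$ from a second unknown.

### Step 1. The linear waves

We recall two facts about the cosine and sine transforms of $g\in L^2(0,\infty)$. They follow from Plancherel's theorem for the even and odd extensions.

- We have $g\in H^1$ if and only if $\xi\operatorname{Cos}g\in L^2$, and then $\operatorname{Sin}g'=-\xi\operatorname{Cos}g$.
- We have $g\in H^1_0$ if and only if $\xi\operatorname{Sin}g\in L^2$, and then $\operatorname{Cos}g'=\xi\operatorname{Sin}g$.

For $u\in L^2(\Omega)^3$, take Fourier series in $x$, the cosine transform of the first two components, and the sine transform of the third. Define $L$, on its maximal domain, by

$$\widehat{Lu}(k,\xi)=\frac i\xi\bigl(k\hat\theta,\ k\cdot\hat v\bigr),\qquad k\in\mathbb Z^2,\ \xi>0.$$

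The symbol is skew-Hermitian, so $e^{tL}$ is a strongly continuous unitary group. It preserves real functions and commutes with horizontal derivatives. For $u,\nabla u,y\in L^2(\Omega)$, the two facts above say that

$$u\in\operatorname{Dom}L\ \text{ and }\ Lu=y\quad\Longleftrightarrow\quad\partial_\eta y=Du\ \text{ and }\ y_3|_{\eta=0}=0.\tag{13}$$

Let $g\in H^\infty=\bigcap_nH^n(\Omega)^3$. Applying (13) to $e^{tL}g-g=L\int_0^te^{t'L}g\,dt'$ gives

$$\partial_\eta e^{tL}g=\partial_\eta g+\int_0^tDe^{t'L}g\,dt'.\tag{14}$$

By induction on the number of $\eta$-derivatives, $t\mapsto e^{tL}g$ is continuous into $H^\infty$.

To estimate $\partial^\alpha e^{tL}g$, use unitarity if $\alpha_3=0$, and use (14) if $\alpha_3\geq1$. Since $\|Dh\|_{L^2}\le\|\partial_{x_1}h\|_{L^2}+\|\partial_{x_2}h\|_{L^2}$, summing over $|\alpha|=m$ gives

$$|e^{tL}g|_m\le|g|_m+2\int_0^t|e^{t'L}g|_m\,dt'.$$

By Gronwall's inequality,

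$$|e^{tL}g|_m\le e^{2t}|g|_m.\tag{15}$$

### Step 2. A second unknown

Write $\partial_j=\partial_{x_j}$ and put

$$f=\sum_{j=1}^2\partial_j(v_ju)+Bu.$$

The second unknown is $z=y-f$. To motivate this choice, note that a solution satisfies $y=Lu$ and $\partial_tu=z-\partial_\eta(wu)$. By (13) and the wall condition, $L\partial_\eta(wu)=D(wu)$. Hence

$$\partial_tz=Lz-D(wu)-\partial_tf,$$

and the singular operator $L$ no longer acts on a nonlinear term. This is a change of unknown of normal-form type, in the spirit of [S].

Now let $U=(u,z)\in H^\infty\times H^\infty$ be arbitrary, and *define*

$$y=z+f,\qquad w=-y_3,\qquad a=z-w\partial_\eta u+(\operatorname{div}v)u,$$

$$b=\sum_{j=1}^2\partial_j(a_ju+v_ja)+Ba+\dot Bu .$$

Here $\dot B$ is $B$ with $V$ replaced by $\partial_tV$. Thus $\partial_tu=a$ implies $\partial_tf=b$. We solve

$$\partial_tu=a,\qquad\partial_tz=Lz-D(wu)-b,\tag{16}$$

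with initial data $u_{\rm in}$ and

$$z_{\rm in}=y_{\rm in}-f|_{t=0},\qquad y_{\rm in}=-IDu_{\rm in}.$$

Note that $\partial_\eta y_{\rm in}=Du_{\rm in}$. By (5), the third component of $y_{\rm in}$ vanishes at the wall.

We apply Lemma 2 with

$$s=r-1\ge2,\qquad|U|_m=(m+1)|u|_m+|z|_m,$$

$$S(t)=\operatorname{diag}(\mathrm{Id},e^{tL}),\qquad F=(a,\,-D(wu)-b).$$

Thus $\|U\|_s=\|u\|_{s+1}+\|z\|_s$. The bound on $S$ follows from (15). By Lemma 1, $u_{\rm in}\mapsto U_{\rm in}$ is bounded and Lipschitz from each ball of $X_{\tau_0}$ into the norm $\|\cdot\|_{\tau_0,s}$.

It remains to check (9). Write $\delta$ for the difference between the values at $U$ and $\tilde U$. Lemma 1(a),(c) gives

$$\|\delta F\|_s\lesssim\|\delta u\|_{s+1}+\|\delta a\|_{s+1}+\|\delta(wu)\|_{s+1}+\sum_{j}\|\delta(a_ju+v_ja)\|_{s+1}.$$

Each of $u$, $a$, $wu$ and $a_ju+v_ja$ is a polynomial in

$$J=(u,\nabla u,\partial_\eta u,z).$$

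The coefficients are built from $V$ and $\nabla V$, so they are bounded multipliers by Lemma 1(c). The linear map $U\mapsto J$ is bounded in both $\|\cdot\|_s$ and $\|\cdot\|_{s+1}$. Since $s\ge\kappa=2$, Lemma 1(b) gives by induction

$$\|g_1\cdots g_n\|_{s+1}\lesssim\sum_i\|g_i\|_{s+1}\prod_{l\ne i}\|g_l\|_s .$$

Write the difference of each monomial as a sum of products with one factor taken from $\delta J$. This proves (9).

Lemma 2 now gives a solution of (16), in the form (10), which depends Lipschitz continuously on the data. Since $y$ is also a polynomial in $J$, the bounds and the Lipschitz dependence claimed in Theorem C hold for $u$ and $y$.

### Step 3. Recovering the original system

For $G\in L^1(0,T;L^2)$ and $z\in L^\infty(0,T;L^2)$, Duhamel's formula for $\partial_tz=Lz+G$ is equivalent to

$$z(t)=z_{\rm in}+L\int_0^tz\,dt'+\int_0^tG\,dt'.$$

Indeed, the two are equivalent on the frequencies $|k|\le n\xi$, where $L$ is bounded. Since $L$ is closed, we may let $n\to\infty$.

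Given $\partial_tu=a$, we have $\partial_t f=b$. The second equation of (16) is then equivalent to

$$y(t)=y_{\rm in}+L\int_0^tz\,dt'-\int_0^tD(wu)\,dt'.\tag{17}$$

Let $q=\operatorname{div}v+\partial_\eta w$, so that $a=z-\partial_\eta(wu)+qu$. Differentiating (17) in $\eta$ and using (13), we get

$$\partial_\eta y=Du_{\rm in}+\int_0^tD\bigl(z-\partial_\eta(wu)\bigr)\,dt'=Du-\int_0^tD(qu)\,dt'.\tag{18}$$

Take the third component of (18). Also take the third component of (17) at the wall, where the first two terms on the right vanish. The results are

$$q=\int_0^t\operatorname{div}(qv)\,dt',\qquad w|_{\eta=0}=\int_0^t\operatorname{div}(wv)|_{\eta=0}\,dt'.$$

So $w|_{\eta=0}$, and $q(\cdot,\eta)$ for each $\eta$, solve $\partial_t\phi=\operatorname{div}(\phi v)$ on $\mathbb T^2$ with zero data. For such a solution,

$$\frac d{dt}\int_{\mathbb T^2}\phi^2=\int_{\mathbb T^2}\phi^2\operatorname{div}v.$$

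Since $\operatorname{div}v$ is bounded, Gronwall's inequality gives $\phi=0$. This proves incompressibility and the wall condition (3).

Now (18) reads $\partial_\eta y=Du$, and $\partial_tu=a$ is the first equation of (7).

To find the pressure, observe that

$$h=(y_1,y_2)+\nabla\int_0^\eta\theta\,d\eta'$$

is independent of $\eta$. Let $P$ be the orthogonal projection of $L^2(\mathbb T^2)^2$ onto the complement of the gradients. Then $Ph=P(y_1,y_2)$ is both independent of $\eta$ and square integrable in $\eta$, so it vanishes. Hence $h=-\nabla\pi$ for some $\pi(t,x)$. The function $p=\pi+\int_0^\eta\theta\,d\eta'$ satisfies $\partial_\eta p=\theta$ and $y=(-\nabla p,-w)$. So (1) holds.

Finally, functions in $H^2(\Omega)$ tend to zero uniformly in $x$ as $\eta\to\infty$. This gives (2), and the decay of $w$ and $\nabla p$.

### Step 4. Uniqueness

Let $(u,w,p)$ solve (1)–(3), with $(u,w,\nabla p)$ $L^2$-analytic. Set $y=(-\nabla p,-w)$ and $z=y-f$. Then $(u,z)$ is $L^2$-analytic by Lemma 1, and $\partial_tu=a=z-\partial_\eta(wu)$.

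For almost every $t$, consider the function

$$y(t)-y_{\rm in}+\int_0^tD(wu)\,dt'.$$

Its $\eta$-derivative is $D\int_0^tz\,dt'$ by (7), and its third component vanishes at the wall by (3). By (13), it equals $L\int_0^tz\,dt'$, which is (17).

After a change on a null set of times, $(u,z)$ therefore solves (16) in the form (10). The uniqueness part of Lemma 2 completes the proof. ∎
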